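\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Note}[thm]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\fy}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\I}{\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The sharp range of the gap property]{The sharp range of the gap property for $L_\pm$ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_\pm$ be the scalar operators obtained by linearizing the focusing Schr\"odinger or Klein-Gordon equation in $\R^3$, with power $1<p<5$, about its ground state. We determine the set of powers for which they have the \emph{gap property}: no eigenvalue in $(0,1]$ and no resonance at~$1$. This set is an interval $(p_*,5)$ with $13/5<p_*<3$. At $p=p_*$ the operator $L_+$ has a threshold resonance, and for every $p<p_*$ it has an eigenvalue in $(0,1)$. No symmetry is assumed. The gap property had been proved for $p=3$, with computer assistance, and the transition had been observed numerically by Demanet and Schlag. The proof rests on a comparison principle for a negative power of the ground state, and its arithmetic can be checked by hand.
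\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nonlinear context}
Let $1<p<5$. The equations
\[
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0,\qquad \partial_t^2u-\Delta u+u=|u|^{p-1}u,\qquad x\in\R^3,
\]
have the solutions $e^{it}Q$ and $Q$, respectively. Here $Q$ is the \emph{ground state}, the positive radial decaying solution of $-\Delta Q+Q=Q^p$. It exists \cite{BL}, is unique \cite{Kw}, is strictly decreasing, and behaves like a multiple of $e^{-|x|}/|x|$ at infinity. Linearization about these solutions leads to
\[
L_+=-\Delta+1-pQ^{p-1},\qquad L_-=-\Delta+1-Q^{p-1}.
\]
Both operators have essential spectrum $[1,\I)$. The operator $L_-$ is nonnegative, with kernel spanned by $Q$. The operator $L_+$ has exactly one negative eigenvalue, which is simple with a radial eigenfunction, and its kernel is spanned by the $\partial_jQ$; see \cite{We,Kw,CGNT}.

We say that $L=L_\pm$ has the \emph{gap property} if it has no eigenvalue in $(0,1]$ and $1$ is not a resonance. A resonance is a solution $u\notin L^2$ of $Lu=u$ with $(1+|x|)^{-\alpha}u\in L^2$ for all $\alpha>1/2$. This property is a spectral input for the dispersive estimates by which solutions on the center-stable manifold are shown to scatter to the ground state, see \cite{Sch,NS}.

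In one dimension the ground state is explicit and the gap property holds for $p>3$. In three dimensions Demanet and Schlag \cite{DS} found numerically that it holds for $2.8279\ldots<p\le3$, and that $L_+$ acquires an eigenvalue in the gap below this range. Costin, Huang and Schlag \cite{CHS} proved it for $p=3$ and radial functions, using a piecewise explicit approximation of $Q$ and exact computer algebra. Li and Yang \cite{LY} removed the radial restriction for $p=3$, by Sturm comparison based on the same approximation. More recently, Kim \cite{Kim} excluded non-threshold embedded eigenvalues of the linearized matrix operator for all subcritical powers; that result does not address the gap or the thresholds. We know of no earlier proof of the three-dimensional gap property for any $p\neq3$.

\begin{thm}\label{main}
There is a number $p_*\in(13/5,3)$ with the following properties.
\begin{enumerate}
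\item If $p_*<p<5$, then $L_+$ and $L_-$ have the gap property on $L^2(\R^3)$.
\item If $p=p_*$, then $L_\pm$ have no eigenvalue in $(0,1]$, and $L_+$ has a radial resonance at $1$.
\item If $1<p<p_*$, then $L_+$ has an eigenvalue in $(0,1)$ with a radial eigenfunction.
\end{enumerate}
Moreover, for $15/7\le p<5$ the operator $L_-$ has the gap property, and $L_+$ has at most one eigenvalue or resonance in $(0,1]$, counted with multiplicity.
\end{thm}

In particular, the gap property holds for all $3\le p<5$. We do not attempt a finer enclosure of $p_*$; the computation in \cite{DS} indicates that $p_*\approx2.8279$.

\subsection{The main equations}
Put
\[
m=\frac2{p-1},\qquad \de=2m-1=\frac{5-p}{p-1}\in(0,\I).
\]
The powers $p=3,\ 13/5,\ 15/7$ correspond to $\de=1,\ 3/2,\ 5/2$. Write
\[
Q(x)=Q(0)F(s)^{-m},\qquad s=r^2,\qquad r=|x|/\ell,\qquad \fy=\log F,
\]
with $\ell>0$ chosen so that $F(0)=F_s(0)=1$. Subscripts $r,s$ denote derivatives. The equation for $Q$ becomes
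\begin{equation}\label{ode}
f:=\fy_{rr}+\frac2r\fy_r-m\fy_r^2=AF^{-2}-B,\qquad B=\frac{\ell^2}m,\quad A=B+6,
\end{equation}
and $\fy_r^2\to B/m$ as $r\to\I$. In the rescaled variable,
\begin{equation}\label{ops}
\ell^2(L_+-1)=-\Delta-\ka F^{-2},\qquad \ell^2(L_--1)=-\Delta-mAF^{-2},
\end{equation}
where
\[
\ka=\tfrac12(\de+5)(B+6).
\]

We use the Birman-Schwinger principle, as in \cite[\S2.1]{DS}. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $-\Delta u=\mu F^{-2}u$ in $\dot H^1(\R^3)$. Then $-\Delta-cF^{-2}$ has as many negative eigenvalues as there are $\mu_j<c$, and it has an eigenvalue or resonance at $0$ exactly when $c$ is one of the $\mu_j$. This also holds in each angular momentum sector. The second radial $\mu_j$ is
\begin{equation}\label{K}
K(F):=\text{the second min-max value of }\ \frac{\int_0^\I v_r^2\,dr}{\int_0^\I v^2F^{-2}\,dr}
\end{equation}
over $\mathcal D=\{v: v(0)=0,\ v_r\in L^2(0,\I)\}$. We use this definition for other profiles as well. Clearly $K$ is nondecreasing in $F$, and $K(F(c\,\cdot))=cK(F)$. The main task is to compare $\ka$ with $K(F)$.

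\subsection{Technical approach}
At the energy-critical power one has $F=1+s$ and $\ka=K(F)=15$. Thus $\ka/K(F)$ returns to the value $1$ as $p\to5$. It is also within a few percent of $1$ at $p=3$. So the ratio is not monotone, and a fixed numerical tolerance cannot cover the range $3\le p<5$.

Instead of approximating $Q$ in a norm, we compare $F$ with explicit profiles. Any profile satisfies \eqref{ode} with $A$ and $B$ replaced by suitable functions of $s$. If the function replacing $B$ is monotone, then the profile lies on one side of $F$ (Section~\ref{exact}). This comparison requires no knowledge of $Q(0)$. A few elementary families (Section~\ref{approx}) then decide the sign of $\ka-K(F)$ for $\de\le1$ and for $\de\ge3/2$. For $1\le\de\le3/2$ we differentiate in $\de$. A linearized version of the comparison principle, together with two virial identities for the resonance, shows that $\ka/K(F)$ can cross $1$ only upwards. The nonradial sectors and $L_-$ need only the convexity of $F$ in $s$.

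Some of the ingredients are classical. Negative powers of the solution are familiar from the study of the critical equation, identity \eqref{poh} is of Pohozaev type, and the Hardy inequalities in \S\ref{small} are a form of Sturm comparison, which is also the main tool in \cite{LY}.

Terminating decimals stand for exact rational numbers. The longer elementary verifications are collected in Section~\ref{app}.

\section{The exact soliton}\label{exact}

\subsection{Logarithmic variables}
Let $D=s\,\partial_s=\frac12r\,\partial_r$ and
\[
q=\frac{F_s}F,\qquad \eta=\frac{F_{ss}}{F_s},\qquad X=sq,\qquad Y=s\eta,\qquad S=1-X+Y.
\]
Then $q_s=q(\eta-q)$, $DX=XS$, $2X=r\fy_r$ and $f=4sq_s+6q-4msq^2$. Eliminating $A$ between \eqref{ode} and its derivative gives
\begin{equation}\label{B}
B=-f-\frac{f_s}{2q}=q\big(\de+2(\de+2)Y\big)-3\eta-2Y_s-2\eta Y.
\end{equation}
At $s=0$ this reads $B=\de-5\eta(0)$. With $\rho=sB$, equation \eqref{B} is equivalent to
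\begin{equation}\label{G}
\begin{gathered}
2DS=G(X,S)-\rho,\\
G=(2X-1)^2+S(1-2S)+(2\de-2)X\big(S+X-\tfrac12\big).
\end{gathered}
\end{equation}
Since $sf=4XS+2X-4mX^2=AsF^{-2}-\rho$, we also have
\begin{equation}\label{GU}
2DS=(1-S)(1+2S)+(\de+1)X(2S-1)-AsF^{-2}.
\end{equation}

\begin{lem}\label{basic}
For $s>0$ one has $0<Y<X$ and $S>0$. Moreover $B<\de$, $F\ge1+s$, and $X\ge s/(1+s)$.
\end{lem}
\begin{proof}
By \eqref{ode}, the function $J=s^{5/2}F^{-2m}q_s$ satisfies
\[
J_s=\tfrac12s^{3/2}F^{-2m}q\,(2mq-AF^{-2}),\qquad J(0)=0.
\]
Suppose $J(s_1)\ge0$ for some $s_1>0$. At a maximum point of $J$ in $(0,s_1]$ we have $J\ge0$ and $2mq-AF^{-2}\ge0$. The last expression increases strictly as long as $J\ge0$. Hence $J>0$ from that point on, contradicting $q\to0$. Thus $q_s<0$, that is, $Y<X$.

Next, \eqref{B} can be written as
\begin{equation}\label{poh}
\big(s^{5/2}F^{-\de-2}F_{ss}\big)_s=\tfrac12s^{3/2}F^{-\de-2}F_s\,(\de q-B).
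\end{equation}
The expression being differentiated vanishes at $0$. It also vanishes at $\I$, because $F_{ss}/F=q_s+q^2$ is bounded. Since $\de q-B$ is strictly decreasing, it is first positive and then negative. So $B<\de$ and $F_{ss}>0$. Convexity gives $F\ge1+s$ and $X\ge1-1/F\ge s/(1+s)$.

At a zero of $S$ we have $X>1$, so $DS<0$ by \eqref{GU}. After such a zero $S$ would remain negative, contradicting $X\to\I$.
\end{proof}

We can therefore use $X\in(0,\I)$ as the independent variable. A prime will denote $d/dX$, so that $D=XS\,d/dX$ and
\begin{equation}\label{sX}
\log s=\log X+\int_0^X\Big(\frac1S-1\Big)\frac{dX}X .
\end{equation}

\subsection{A comparison principle}
\begin{defn}
Let $\tilde F$ be smooth on $[0,\I)$, with $\tilde F(0)=\tilde F_s(0)=1$ and $\tilde F_s>0$. Define $\tilde\fy,\tilde f,\tilde q,\tilde X,\dots$ as above. Define the \emph{function} $\tilde B$ by \eqref{B}, and put $\tilde\rho=s\tilde B$. We call $\tilde F$ an \emph{approximate soliton} if $D\tilde Y>0$ for $s>0$, and if $\tilde\fy_r$ tends to a finite limit $k$ at infinity while $\tilde B\to mk^2$.
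\end{defn}

At a zero of $\tilde S$ we would have $D\tilde S=D\tilde Y>0$. As $\tilde S(0)=1$, it follows that $\tilde S>0$. So $\tilde X$ increases to a limit $X_\I\le\I$. We regard $\tilde Y,\tilde S,\tilde B,\tilde\rho$ and the variable $\tilde s$ of $\tilde F$ as functions of $X\in[0,X_\I)$. They satisfy \eqref{G} and \eqref{sX}.

\begin{Note}
Multiplying $\tilde F$ by a constant or dilating $s$ leaves $\tilde X,\tilde Y,\tilde\rho$ unchanged and multiplies $\tilde B$ by a positive constant. We use this to simplify formulas. The conditions of the definition are immediate for all the profiles below.
\end{Note}

\begin{lem}\label{comp}
Let $\tilde F$ be an approximate soliton and $b(X)=\rho(X)/\tilde s(X)$. If $(X_1,X_2)$ is a component of $\{Y<\tilde Y\}$ in $(0,X_\I)$, then
\[
\tilde B(X_1)\le b(X_1)<b(X_2)\le\tilde B(X_2),
\]
where values at $0$ and $X_\I$ are understood as limits. For a component of $\{Y>\tilde Y\}$ all three inequalities are reversed.
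\end{lem}
\begin{proof}
We have $(\log b)'=(1/S-1/\tilde S)/X$, which gives the middle inequality. At an interior point where $Y=\tilde Y$, equation \eqref{G} yields
\begin{equation}\label{contact}
2XS\,(Y-\tilde Y)'=\tilde\rho-\rho=\tilde s\,(\tilde B-b).
\end{equation}
This gives the outer inequalities at interior endpoints. At $X=0$ we have $b=B$ and $5(Y-\tilde Y)'=\tilde B-B$, with the same conclusion. Finally, $b=B\tilde\fy_r^2/\fy_r^2$, with both sides evaluated at the same $X$. If $X_\I=\I$, this tends to $mk^2$. If $X_\I<\I$, it tends to $0$, and $k=0$. In either case $b=\tilde B$ at $X_\I$.
\end{proof}

\begin{cor}\label{cmp}
Let $\tilde F$ be an approximate soliton.
\begin{enumerate}
\item If $\tilde B$ is nonincreasing, then $S\ge\tilde S$ as functions of $X$. Also $X\ge\tilde X$ and $F\ge\tilde F$ as functions of $s$, and $B\le\de-5\tilde\eta(0)$.
\item If $\tilde B$ is nondecreasing and $X_\I=\I$, these inequalities are reversed.
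\item If $Y=\tilde Y$ and $\rho>\tilde\rho$ at some $X_1\in(0,X_\I)$, then on each side of $X_1$ the function $\tilde B$ takes a value larger than $b(X_1)$, and $b(X_1)>\tilde B(X_1)$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the lemma shows that $Y\ge\tilde Y$. The rest follows from \eqref{sX}, $D\fy=X$ and $\eta(0)=Y'(0)$. Part (2) is symmetric. In (3), by \eqref{contact}, the point $X_1$ is the right endpoint of a component of $\{Y>\tilde Y\}$ and the left endpoint of a component of $\{Y<\tilde Y\}$. Apply the lemma to both.
\end{proof}

\section{Approximate solitons}\label{approx}

\subsection{Lower bounds for $\de\le1$}
\begin{lem}\label{low}
If $0<\de\le\frac12$, then
\[
F\ge1+s+\frac{3\de s^2}{2(21+s)},\qquad B\le\frac{2\de}7.
\]
If $\frac12\le\de\le1$, then $F\ge1+s+0.0647\,\de s^2$ and $B\le0.353\,\de$.
\end{lem}
\begin{proof}
Take $\tilde F_s=(1+cs)^\nu$ with $c,\nu>0$. Put $t=(1+cs)^{-1}$ and $z=ct/\tilde q$. Then $\tilde\eta=\nu ct$ and $\tilde Y=\nu(1-t)$. Differentiating \eqref{B} gives $\tilde B_s=-\nu\tilde q^{\,2}\Phi$, where
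\begin{equation}\label{Phi}
\begin{split}
\Phi={}&\Big(\frac\de\nu+2(\de+2)(1-t)\Big)(1-\nu z)-2(\de+2)tz\\
&-\big(3+2\nu+4(1-\nu)t\big)z^2.
\end{split}
\end{equation}
For $\de\le\frac12$ choose $\nu=\de$ and $c=1/7$. For $\frac12\le\de\le1$ choose $\nu=1$ and $c=0.1294\,\de$. In both cases $\Phi>0$, as we verify in \S\ref{appPhi}. Hence $F\ge\tilde F$ and $B\le\de-5\nu c$ by Corollary~\ref{cmp}. In the first case we conclude by using $\tilde F_s\ge1+\de\log(1+s/7)$ and the inequality $(1+x)\log(1+x)-x\ge3x^2/(6+2x)$ for $x\ge0$.
\end{proof}

\subsection{Upper bounds}
For $\ga\ge1$ let
\[
F_\ga=1+\ga\big(\cosh(\sqrt{2/\ga}\;r)-1\big).
\]

\begin{lem}\label{up}
If $\de(\ga-1)\le4/3$, then Corollary~\ref{cmp}(2) applies to $\tilde F=F_\ga$. In particular $F\le F_\ga$ and $B\ge\de-5/(3\ga)$.
\end{lem}
\begin{proof}
Dilate so that $\tilde F=1+\ga(\cosh r-1)$. Put $\xi=1/\tilde F$, $\beta=2\ga-1$ and $y=\tanh(r/2)$. Then
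\begin{equation}\label{cosh}
y^2=\frac{1-\xi}{1+\beta\xi},\qquad \tilde\fy_r=(1+\beta\xi)y,\qquad \tilde\fy_{rr}=\beta\xi^2-(\ga-1)\xi .
\end{equation}
The Taylor coefficients $1/(2n+1)$ of $\operatorname{artanh}(y)/y$, as a series in $y^2$, are log-convex. By Kaluza's theorem \cite{Ka}, the reciprocal series therefore has the form $y/\operatorname{artanh}y=1-\sum_{n\ge1}a_ny^{2n}$ with $a_n\ge0$. Here $a_1=1/3$. Consequently
\[
\tilde f=(m+1)\beta\xi^2+1-m+\big(\beta-(\de+2)(\ga-1)\big)\xi-\sum_{n\ge1}a_n\frac{(1-\xi)^n}{(1+\beta\xi)^{n-1}} .
\]
Each term of the sum is decreasing and convex in $\xi\in(0,1]$. Thus $\tilde f-(m+1)\beta\xi^2$ is concave in $\xi$, with derivative at least $4/3-\de(\ga-1)\ge0$. It follows that $\tilde f$ is a concave function of $N=\xi^2$. Since $\tilde B=N\tilde f_N-\tilde f$ and $N$ decreases with $s$, the function $\tilde B$ is nondecreasing. Finally, $\tilde\eta(0)=1/(3\ga)$ for the profile $F_\ga$.
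\end{proof}

\subsection{Further estimates}\label{further}
Throughout this subsection $1\le\de\le3/2$. For $a>1$ consider, up to normalization,
\begin{equation}\label{expfam}
\tilde F=(t-1)e^t,\qquad t=\sqrt{a+s}.
\end{equation}
For this profile
\begin{equation}\label{expXS}
\tilde X=\frac{t^2-a}{2(t-1)},\qquad \tilde Y=\frac{t^2-a}{2t}=Dt,\qquad \tilde S=1-\frac{\tilde X}t,
\end{equation}
so $t=\tilde X+\sqrt{(1-\tilde X)^2+a-1}$. With $P=2\de+2-a(\de+2)$, formula \eqref{B} gives
\begin{align}
2\tilde B&=\de+1+\frac{2\de-2}t+\frac P{t(t-1)}+\frac{a(t-1)}{t^3},\label{expB}\\
2t^2\,\frac{d\tilde B}{dt}&=-(2\de-2)-P\,\frac{2t-1}{(t-1)^2}+\frac{a(3-2t)}{t^2}.\label{expBt}
\end{align}
Set
\[
a_0=1.327,\qquad j(X)=\frac X{\sqrt{(1-X)^2+0.327}} ,
\]
and let $r_1$ be the radius at which $X=1$.

\begin{lem}\label{encl}
The following bounds hold.
\begin{enumerate}
\item $1/S\le1+j(X)\le3.015$, and $A\le\de+5.35$.
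\item $S\le1-5X/8$ for $X\le4/5$, and $S\le1/2$ for $X\ge4/5$.
\item $r_1\ge1.714$, and $F/s\ge1.52$ at $r=r_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $a=a_0$. Then $P\ge4-3a_0\ge a_0/70$. For $x=t-1>0$, the inequality $x^3\ge x^2/2-x/16$ gives
\[
(1+2x)(1+x)^2-70x^2(1-2x)\ge1-\tfrac{39}8x+6x^2>0.
\]
So \eqref{expBt} is negative and Corollary~\ref{cmp}(1) applies. This proves (1), since $\max j=j(a_0)<2.015$ and $\tilde Y'(0)=1-a_0^{-1/2}>0.13$. For the normalized profile, $\tilde F/s$ is smallest where $\tilde X=1$. There it equals $\tilde F_s=\exp(1+\sqrt{0.327}-\sqrt{1.327})>1.52$. This proves the second part of (3).

Lemma~\ref{up} applies with $\ga=17/9$. By \eqref{cosh}, the profile $F_{17/9}$ has $\tilde\fy_r^2\le34/25$. Hence $1\le r_1\sqrt{34}/10$, which completes (3). For the same profile, $2\tilde S-1=r\tilde\fy_{rr}/\tilde\fy_r\le0$ when $\xi\le8/25$, that is, when $X\ge\frac{17}{30}\log4=0.785\ldots$. This gives the second part of (2), and also $Y/X\le3/8$ at $X=4/5$.

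It remains to show that $Y/X$ is nondecreasing. Fix $X_1$ and let $c=Y(X_1)/X_1\in(0,1)$. The profile $(1+s)^{1/(1-c)}$ has $\tilde Y=cX$. Its function $\tilde B$ is a positive multiple of
\[
\big(1-(1-c)X\big)\big(\de-5c+2c(\de+3-2c)X\big),
\]
which is concave in $X$. By Corollary~\ref{cmp}(3), $\rho\le\tilde\rho$ at $X_1$. So $Y'(X_1)\ge c$ by \eqref{contact}, as required.
\end{proof}

We also need a one-sided bound on $DS$. It is convenient to state it for
\begin{equation}\label{E}
E:=-2DS-(2S-1)(S-1+2X),
\end{equation}
a quantity which vanishes identically for the one-dimensional profile $F_1$.

\begin{lem}\label{Ebd}
With $u=1-S$, one has
\[
E\le E_1:=(2u-1)(2X-3u)+\frac{2u^3}X+\frac X{90}\le\frac{5X}8 .
\]
\end{lem}
\begin{proof}
Fix $X$ and put $t_1=X/u$ and $a=t_1^2-2X(t_1-1)$. By Lemma~\ref{encl}(1), $a\ge a_0$. The profile \eqref{expfam} with this $a$ has $\tilde Y=Y$ at the given point, where $t=t_1$ and $\tilde s=2X(t_1-1)$. From \eqref{expXS} we find that at this point
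\begin{equation}\label{DSfam}
-D\tilde S=uS^2-u^3(1-1/X),\qquad \tilde E=E_1-X/90.
\end{equation}
By \eqref{G}, $E-\tilde E=\rho-\tilde\rho$. So we must show that $\rho-\tilde\rho\le X/90$, and we may assume $\rho>\tilde\rho$.

If $P\le0$, then $t$ times the right-hand side of \eqref{expBt} is decreasing in $t$. Thus $\tilde B$ cannot decrease and later increase, which contradicts Corollary~\ref{cmp}(3). Hence $P>0$. Now every term of \eqref{expB} but the last is nonincreasing. The function $(t-1)/t^3$ increases to $4/27$ at $t=3/2$ and then decreases. Corollary~\ref{cmp}(3) therefore forces $t_1<3/2$. Since $a\le t_1^2$, it also gives
\begin{align*}
\rho-\tilde\rho&\le Xa(t_1-1)\Big(\frac4{27}-\frac{t_1-1}{t_1^3}\Big)\\
&\le X\,(t_1-1)(3-2t_1)^2\,\frac{t_1+3}{27t_1}\le X\cdot\frac2{27}\cdot\frac4{27}<\frac X{90}.
\end{align*}

For the last inequality of the lemma, put $z=1/t_1\le a_0^{-1/2}$. Then
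\[
\tilde E/X=2z-az^2(2-z)\le2z-a_0z^2(2-z).
\]
The right-hand side increases with $z$, because $a_0<3/2$. It is therefore at most $3a_0^{-1/2}-2<5/8-1/90$.
\end{proof}

\section{The operator $L_+$}

\begin{thm}\label{Lplus}
There is $\de_*\in(1,3/2)$ such that $\ka-K(F)$ has the sign of $\de-\de_*$ for every $\de>0$. For $\de\le5/2$, the operator $L_+$ has at most one eigenvalue or resonance in $(0,1]$, and the corresponding function is radial.
\end{thm}

The first assertion is an immediate consequence of the following result.

\begin{prop}\label{three}
Let $\Lambda(\de)=\ka/K(F)$.
\begin{enumerate}
\item $\Lambda<1$ for $0<\de\le1$.
\item $\Lambda>1$ for $\de\ge3/2$.
\item $\Lambda$ is $C^1$ on $[1,3/2]$, and $d\Lambda/d\de>0$ at each point of this interval where $\Lambda=1$.
\end{enumerate}
\end{prop}

\subsection{Proofs}

\subsubsection{The nonradial sectors}\label{nonrad}
By stereographic projection, the eigenvalues of $-\Delta u=\mu(1+s)^{-2}u$ in $\dot H^1(\R^3)$ are $(2n+1)(2n+3)$, with multiplicity $(n+1)^2$, for $n\ge0$. Since $F\ge1+s$,
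\begin{equation}\label{sphere}
\mu_2\ge15,\qquad \mu_6\ge35 .
\end{equation}
If $\de\le5/2$, then $B<\de$ gives $\ka<32$. So at most five of the $\mu_j$ are $\le\ka$. Four of them come from the negative eigenvalue and the kernel of $L_+$. A fifth one must be radial, since each nonradial sector contributes with multiplicity at least three. This proves the second assertion of Theorem~\ref{Lplus}.

\subsubsection{The range $\de\le1$}\label{small}
The following lemma interpolates between one explicit profile and the critical profile $1+s$.

\begin{lem}\label{interp}
Let $H\ge0$ be convex with $H(0)=0$. Suppose that $-v_{rr}=V_0v$ has a solution whose only positive zero is $r=\sqrt{s_0}$, where $s_0\le1$, and that $V_0\ge\ka_0(1+s+H)^{-2}$ with $\ka_0>0$. Put
\[
\alpha_1=\sqrt{\frac{\ka_0}{15s_0}}-1,\qquad \alpha_2=\frac1{s_0}-1 .
\]
Then, for $0\le\la\le1$,
\[
K(1+s+\la H)\ge15\,\frac{(1+\alpha_1\la)^2}{1+\alpha_2\la}.
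\]
\end{lem}
\begin{proof}
A solution without zeros on an interval yields a Hardy inequality for functions compactly supported in that interval. By density,
\begin{equation}\label{hardy}
\int_0^\I v_r^2\,dr\ge\int_0^\I V_0v^2\,dr\qquad\text{for all }v\in\mathcal D\text{ with }v(\sqrt{s_0})=0 .
\end{equation}
The same holds for the potential $15s_0(s_0+s)^{-2}$, which has the solution $r(s_0-s)(s_0+s)^{-3/2}$. Since $g\mapsto g^{-2}$ is convex, \eqref{hardy} remains true for the potential $g^{-2}$, where $g$ is any convex combination of $\ka_0^{-1/2}(1+s+H)$ and $(15s_0)^{-1/2}(s_0+s)$. Take weights proportional to $\la\sqrt{\ka_0}$ and $(1-\la)\sqrt{15s_0}$. This gives the potential
\[
\frac{15s_0(1+\alpha_1\la)^2}{(c+s+\la H)^2},\qquad c=s_0(1+\alpha_2\la)\le1 .
\]
Now dilate $s$ by the factor $c$ and use $H(cs)\le cH(s)$. Only one linear condition has been imposed on $v$, so the claim follows from the min-max principle.
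\end{proof}

Differentiation shows that the functions
\[
v_1=\frac{r(7-s)(47+s)^{9/14}}{(11+s)^{15/7}},\qquad v_2=\frac{r(4-s)(32+s)^{1/4}}{(5+s)^{7/4}}
\]
solve $-v_{rr}=V_iv$, with
\[
V_1=\frac{15\big(34639+\frac{40330}{49}s+\frac17s^2\big)}{(11+s)^2(47+s)^2},\qquad
V_2=\frac{90960+4301.25\,s+28.5\,s^2}{(5+s)^2(32+s)^2}.
\]
In \S\ref{appV} we check that
\begin{align}
9.81\,V_1(9.81s)&\ge\frac{9.81\,V_1(0)}{(1+s+H_1)^2},& H_1&=0.0647\,s^2,\label{V1}\\
4.8\,V_2(4.8s)&\ge\frac{17}{(1+s+H_2)^2},& H_2&=\frac{3s^2}{4(21+s)}.\label{V2}
\end{align}

Let $\de\le\frac12$. Apply Lemma~\ref{interp} to \eqref{V2}, with $s_0=5/6$, $\alpha_1>0.166$, $\alpha_2=0.2$ and $\la=2\de$. Together with Lemma~\ref{low}, this gives
\[
\frac{K(F)}{15}\ge\frac{(1+0.332\,\de)^2}{1+0.4\,\de}\ge1+0.264\,\de>\Big(1+\frac\de5\Big)\Big(1+\frac\de{21}\Big)\ge\frac\ka{15}.
\]
For $\frac12\le\de\le1$ use \eqref{V1}, with $s_0=7/9.81$, $\alpha_1>0.3347$, $\alpha_2<0.4015$ and $\la=\de$. Again $K(F)>\ka$, because
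\begin{multline*}
(1+0.3347\,\de)^2-(1+0.4015\,\de)\Big(1+\frac\de5\Big)\Big(1+\frac{0.353\,\de}6\Big)\\
\ge\de\,(0.009-0.0037\,\de-0.0048\,\de^2)>0 .
\end{multline*}
This proves Proposition~\ref{three}(1).

\subsubsection{The range $\de\ge3/2$}
A two-dimensional trial space, given in \S\ref{appK}, shows that
\begin{equation}\label{K211}
K(F_{17/9})<21.1 .
\end{equation}
Let $\de\ge3/2$ and $\ga=1+4/(3\de)\le17/9$. Then $F_\ga(s)\le F_{17/9}(17s/(9\ga))$. Hence Lemma~\ref{up} gives
\[
K(F)<\frac{21.1\cdot17}{9\ga}<\frac{239.2\,\de}{2(3\de+4)},\qquad \ka\ge\frac{(\de+5)(\de+3)(3\de+8)}{2(3\de+4)} .
\]
On the other hand,
\begin{align*}
\frac{(\de+5)(\de+3)(3\de+8)}\de&=3\de^2+109+32\de+\frac{120}\de\\
&\ge6.75+109+2\sqrt{3840}>239.2 .
\end{align*}
This proves Proposition~\ref{three}(2).

\subsubsection{The derivative of the soliton with respect to the power}
From now on $1\le\de\le3/2$. Since $L_+$ is invertible on radial functions, the implicit function theorem shows that $p\mapsto Q\in H^2(\R^3)$ is $C^1$. Hence $B$ is $C^1$ in $\de$. So are $F$ and its derivatives, locally uniformly in $s$, as solutions of an initial value problem. A dot will denote $\partial_\de$ at fixed $X$. Put
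\[
\si=S\dot S,\qquad w=\partial_\de\fy\ \text{ at fixed }s .
\]
Then $w=O(s^2)$ at the origin. Also $w'=Dw/(XS)=-\partial_\de\log s$, the last derivative being taken at fixed $X$. By \eqref{sX} and $B=\de-5\eta(0)$,
\begin{equation}\label{wsig}
w''=\frac\si{XS^3},\qquad w(0)=w'(0)=0,\qquad \frac{dB}{d\de}=1-5\si'(0).
\end{equation}

We need a crude bound at infinity. The function $\partial_pQ\in H^2$ solves $L_+\partial_pQ=Q^p\log Q$. By asymptotic integration, $\partial_pQ/Q$ is bounded together with its first two radial derivatives. Hence the $\de$-derivatives of $X$ and $S$ at fixed $|x|$ are $O(X)$. By \eqref{GU} and Lemma~\ref{encl}(1) we have $S'=O(1)$. Therefore
\begin{equation}\label{growth}
\si=O(X)\qquad(X\to\I).
\end{equation}

\begin{lem}\label{sigma}
Let $\si_0=X(2-X)/18$ for $X\le1$ and $\si_0=1/18$ for $X\ge1$. Then
\[
\si\le\bar\si:=\frac6{\de+5}\,\si_0 .
\]
\end{lem}
\begin{proof}
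Put $\eps=2\de-2\in[0,1]$. For a function $\tau(X)$ define
\begin{align*}
R[\tau]&=\frac{1-4S+\eps X}S\,\tau+X(2S+2X-1)-2X\tau',\\
\mathcal S[\tau]&=(D-1)R[\tau]+\frac{\rho\,\tau}{S^2}.
\end{align*}
Equation \eqref{G} reads $X(S^2)'=G-\rho$. Differentiating it in $\de$ gives $R[\si]=\dot\rho$. Differentiating $(\log\rho)'=1/(XS)$ gives $D(\dot\rho/\rho)=-\si/S^2$. Thus $\mathcal S[\si]=0$.

Substituting $\rho=G-2DS$ and using \eqref{E}, we obtain
\begin{equation}\label{S1}
\begin{split}
\mathcal S[\tau]={}&-XE+\tau\Big(2+\frac{(2X-1)^2+\eps X(X-\frac12)-(3+\eps X)DS}{S^2}\Big)\\
&+3X\tau'+\eps X(X\tau)'-XS(6\tau'+2X\tau'').
\end{split}
\end{equation}
In \S\ref{appS} we deduce from Lemmas~\ref{encl} and~\ref{Ebd} that $\mathcal S[\bar\si]\ge0$ for $X\ne1$.

Let $\omega=\si-\bar\si$, which is $C^1$, and let
\[
n=\frac{R[\bar\si]-R[\si]}\rho=\frac1\rho\Big(2X\omega'-\frac{1-4S+\eps X}S\,\omega\Big).
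\]
Then $n$ is continuous, and $Dn\ge\omega/S^2$ for $X\neq1$. Suppose that $(X_1,X_2)$ is a component of $\{\omega>0\}$. We have $n(X_1)\ge0$; for $X_1=0$ this follows from $\omega(0)=0$ and $n(0)=5\omega'(0)/B$. Hence $n$ is positive and increasing on $(X_1,X_2)$. A finite $X_2$ would give $n(X_2)\le0$, so $X_2=\I$. Now $S<1$ and $\rho\sim4mX^2$. Thus $2X\omega'+3\omega\ge cX^2$ for large $X$, with some $c>0$. It follows that $\liminf\omega/X^2>0$, which contradicts \eqref{growth}.
\end{proof}

Define $W$ by $W(0)=W'(0)=0$ and $W''=\si_0(1+j)^3/X$. By \eqref{wsig} and Lemmas~\ref{encl}(1) and~\ref{sigma},
\begin{equation}\label{wW}
w\le\frac{6W(X)}{\de+5},\qquad \frac{dB}{d\de}\ge1-\frac{10}{3(\de+5)}=\frac{\de+5/3}{\de+5}.
\end{equation}
The function $W$ does not depend on $\de$. In \S\ref{appW} we show that
\begin{equation}\label{Wbd}
W(X)\le0.048+0.14X+\begin{cases}-0.176\sqrt{X(1-X)},&0\le X\le1,\\ \ \ 0.488\,X(X-1),&X\ge1.\end{cases}
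\end{equation}

\subsubsection{Two identities for the resonance}
Suppose that $\Lambda(\de)=1$, and put $V=\ka F^{-2}$. Let $v\in\mathcal D$ solve $-v_{rr}=Vv$, with $\int_0^\I Vv^2\,dr=1$. Write
\[
\av h=\int_0^\I h\,Vv^2\,dr .
\]
By Lemma~\ref{up} and \eqref{K211}, we have $\ka=K(F)<21.1$.

\begin{lem}\label{avg}
One has $\av W\le0.118$.
\end{lem}
\begin{proof}
The potential decays exponentially. So $v$ has a limit $v_\I$, and $v_r=O(V)$ at infinity. For any smooth $g$,
\[
\Big(g(v_r^2+Vv^2)-g_rvv_r+\tfrac12g_{rr}v^2\Big)_r=\big(2g_rV+gV_r+\tfrac12g_{rrr}\big)v^2 .
\]
Since $rV_r=-4XV$, the choices $g=r$ and $g=r^2$ give
\begin{equation}\label{virial}
\av X=\tfrac12,\qquad \av{4r(1-X)}=v_\I^2 .
\end{equation}
As $V$ is decreasing, the Sonin-P\'olya function $v^2+v_r^2/V$ is nondecreasing. Hence $v^2\le v_\I^2$. Let $\chi=12r_1^3(1-r_1/r)r^{-4}$ for $r\ge r_1$, and $\chi=0$ otherwise. This is a probability density, so $\av{\chi/V}\le v_\I^2$. Therefore
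\begin{equation}\label{J}
\av{\mathcal J}\le0,\qquad\text{where }\ \mathcal J=4r(X-1)+\chi/V .
\end{equation}

For $X\le1$, Lemma~\ref{basic} gives $r^2\le X/(1-X)$. Thus $\mathcal J\ge-4\sqrt{X(1-X)}$.

For $X\ge1$ we have $S\le1/2$. This implies $r\ge r_1X$ and
\[
\big(\log(F/s)\big)'=\frac{X-1}{XS}\ge2-\frac2X .
\]
By Lemma~\ref{encl}(3),
\begin{align*}
\frac\chi V=\frac{12r_1^3}\ka\Big(1-\frac{r_1}r\Big)\Big(\frac Fs\Big)^2
&\ge\frac{12\cdot1.714^3\cdot1.52^2}{21.1}\,X(X-1)\,\frac{e^{4(X-1)}}{X^6}\\
&\ge4.28\,X(X-1).
\end{align*}
In the last step we used that $e^{4(X-1)}X^{-6}$ is smallest at $X=3/2$, where it exceeds $0.648$. Adding $4r(X-1)\ge6.85\,X(X-1)$, we get $\mathcal J\ge11.1\,X(X-1)$.

By \eqref{Wbd}, it follows that $W\le0.048+0.14X+0.044\,\mathcal J$ everywhere. Now take averages and use \eqref{virial} and \eqref{J}.
\end{proof}

\subsubsection{End of the proof of Proposition~\ref{three}}
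The number $\Lambda$ is the second eigenvalue of $pQ^{(p-1)/2}(-\Delta)^{-1}Q^{(p-1)/2}$ on radial functions. It is simple, and therefore $C^1$ in $\de$. Where $\Lambda=1$, first order perturbation theory gives
\[
\frac{d\Lambda}{d\de}=\frac{d\log\ka}{d\de}-2\av w=\frac1{\de+5}+\frac1A\,\frac{dB}{d\de}-2\av w .
\]
By \eqref{wW} and Lemmas~\ref{encl}(1) and~\ref{avg},
\[
(\de+5)\,\frac{d\Lambda}{d\de}\ge1+\frac{\de+5/3}{\de+5.35}-12\cdot0.118\ge1+\frac{8/3}{6.35}-1.416>0 .
\]
This completes the proofs of Proposition~\ref{three} and Theorem~\ref{Lplus}.\qed

\section{The operator $L_-$}

\begin{thm}\label{Lminus}
If $\de\le5/2$, then $L_-$ has the gap property.
\end{thm}
\begin{proof}
By Lemma~\ref{basic}, $mA<\frac12(\de+1)(\de+6)<15$. In view of \eqref{ops} and \eqref{sphere}, the eigenvalue $0$ is the only eigenvalue or resonance of $L_-$ in $(-\I,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
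Let $p_*=(5+\de_*)/(1+\de_*)\in(13/5,3)$. The negative eigenvalue of $L_+$ accounts for the first radial $\mu_j$.

If $\de<\de_*$, then $\ka<K(F)$. So $L_+$ has no further radial eigenvalue or resonance in $(-\I,1]$.

If $\de=\de_*$, there is no further radial eigenvalue below $1$, and $u=v/r$ solves $L_+u=u$. Since $v^2\le v_\I^2$, we have $v_\I\ne0$. Thus $u$ is a resonance and not an eigenfunction.

If $\de>\de_*$, there is a second radial eigenvalue below $1$. It is positive, because $L_+$ has only one negative eigenvalue and no radial kernel.

The remaining statements are contained in Theorems~\ref{Lplus} and~\ref{Lminus}.
\end{proof}

\section{Appendix: Further details of proofs}\label{app}

\subsection{Positivity of \eqref{Phi}}\label{appPhi}

\subsubsection{The case $\nu=\de\le\frac12$, $c=\frac17$}
The function $\Phi$ is decreasing in $z>0$. For fixed $s$,
\[
z=ct\Big((1+cs)^{-\nu}+\int_0^s\Big(\frac{1+cx}{1+cs}\Big)^\nu dx\Big)
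\]
is convex in $\nu$. It equals $1-6t/7$ at $\nu=0$ and $(1-5t^2/7)/2$ at $\nu=1$. With $u=1-t\in[0,1]$, we may therefore replace $z$ by the upper bound
\[
\tfrac17(1+6u)-\de h,\qquad h=\tfrac1{14}u(2+5u).
\]
This gives $49\Phi\ge\Phi_0+\de\Phi_1+\de^2\Phi_2+\de^3\Phi_3$, where
\begin{align*}
\Phi_0&=14-24u-36u^2+144u^3,\\
\Phi_1&=-19+20u+93u^2-72u^3-120u^4,\\
\Phi_2&=3u-50.5u^2+12u^3+96.25u^4+25u^5,\\
\Phi_3&=49h\big(2u-(4u-2)h\big)\ge0 .
\end{align*}
For $0\le\de\le\frac12$, the sum of the first three terms is a convex combination of $\Phi_0$, $\Phi_0+\Phi_1/4$ and $\Phi_0+\Phi_1/2+\Phi_2/4$. Use $u^5\ge0$, $u^4\le u^3$ and $u^3\ge u^2/2-u/16$. The three polynomials are then bounded below by
\[
14-33u+36u^2,\qquad 9.25-25u+35u^2,\qquad 4.5-18u+35u^2,
\]
respectively. Each of these has negative discriminant.

\subsubsection{The case $\nu=1$, $c=0.1294\,\de$}
Here $z=(1-kt^2)/2$ with $k=1-0.2588\,\de$, and
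\[
4\Phi=6\de+3-8(\de+2)t+(6\de+18)kt^2-5k^2t^4 .
\]
This is concave in $\de$, so it suffices to consider $\de=\frac12$ and $\de=1$. Expand about $t_0=0.68$ and $t_0=0.9$, respectively. For $0\le t\le1$ one finds
\begin{align*}
4\Phi&\ge0.043-0.1\,|t-t_0|+4(t-t_0)^2>0&&(\de=\tfrac12),\\
4\Phi&\ge0.006-0.01\,|t-t_0|+3(t-t_0)^2>0&&(\de=1).
\end{align*}

\subsection{Proof of \eqref{V1} and \eqref{V2}}\label{appV}
Write
\[
\frac{V_1(9.81s)}{V_1(0)}=\frac{1+n_1s+n_2s^2}{(1+d_1s+d_2s^2)^2}.
\]
Within $10^{-7}$, the coefficients are $n_1=0.2330965$, $n_2=0.0003969$, $d_1=1.1005416$ and $d_2=0.1861433$. Expanding,
\begin{multline*}
(1+n_1s+n_2s^2)(1+s+H_1)^2-(1+d_1s+d_2s^2)^2\\
\ge10^{-3}s\,(32+12.5s-16.27s^2+0.14s^3+1.02s^4).
\end{multline*}
By the AM-GM inequality, $s^3\ge5s^2-6.25s$ and $s^4\ge18.75s^2-31.25s$. So the last bracket is at least $32-20.25s+3.555s^2>0$. This proves \eqref{V1}.

For \eqref{V2}, note that
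\[
4.8\,V_2(4.8s)\ge17\,\frac{1+0.2269s+0.0072s^2}{(1+1.11s+0.144s^2)^2}.
\]
It remains to observe that
\begin{multline*}
(1+0.2269s+0.0072s^2)(21+22s+1.75s^2)^2-(21+s)^2(1+1.11s+0.144s^2)^2\\
\ge3s+5s^2+3s^3+0.4s^4+0.05s^5+0.001s^6\ge0 .
\end{multline*}

\subsection{Proof of \eqref{K211}}\label{appK}
Let $\alpha=\frac4\pi\arctan\frac53=1.31191\ldots$, and define $x\in(0,\pi/2)$ by
\[
\tan\frac{\alpha x}2=\frac53\tanh\frac{\sqrt{18/17}\;r}2 .
\]
For the profile $F_{17/9}$, the quotient in \eqref{K} becomes
\[
\frac{50}{17\alpha^2}\cdot\frac{\int_0^{\pi/2}v_x^2\,\Omega\,dx}{\int_0^{\pi/2}v^2\,\Omega\,dx},\qquad \Omega=\cos\alpha x+\frac8{17}.
\]
The moments $M_n=\int_0^{\pi/2}\Omega\cos2nx\,dx$ are
\[
M_0=\frac{15}{17\alpha}+\frac{4\pi}{17},\qquad M_n=\frac{(-1)^n\,15\alpha}{17(\alpha^2-4n^2)}\quad(n\ge1).
\]
Within $10^{-4}$, the ratios $m_n=M_n/M_0$ are $m_1=0.3598$, $m_2=-0.0574$ and $m_3=0.0239$. In the basis $\sin x,\ \sin3x$, the form $2M_0^{-1}\int(12.3\,v^2-v_x^2)\,\Omega\,dx$ has the matrix
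\[
\begin{pmatrix}11.3-13.3m_1&9.3m_1-15.3m_2\\ 9.3m_1-15.3m_2&3.3-21.3m_3\end{pmatrix}.
\]
Its diagonal entries exceed $6.51$ and $2.78$, and its off-diagonal entries lie in $(0,4.23)$. So it is positive definite, and $K(F_{17/9})\le12.3\cdot50/(17\alpha^2)<21.1$.

\subsection{Proof that $\mathcal S[\bar\si]\ge0$}\label{appS}
Eliminate $DS$ from \eqref{S1} by means of \eqref{E}. Since $(\de+5)/6=1+\eps/12$, this gives
\begin{equation}\label{S2}
\frac{\de+5}6\,\mathcal S[\bar\si]=(\mathcal A-XE)+\eps X\Big(\mathcal B-\frac E{12}\Big),
\end{equation}
where
\begin{align*}
\mathcal A&=\si_0\Big(5+\frac{3(4X-3)}{2S}+\frac{(2X-1)(4X-5)+3E}{2S^2}\Big)\\
&\qquad+3X(1-2S)\si_0'-2X^2S\si_0'',\\
\mathcal B&=\si_0\Big(2+\frac{4X-3}{2S}+\frac E{2S^2}\Big)+X\si_0' .
\end{align*}

The right-hand side of \eqref{S2} is nonincreasing in $E$ provided that $\bar\si(3+\eps X)\le2XS^2$. Let us check this. We have $\bar\si(3+\eps X)\le\frac{48}{13}\si_0\max(1,X)$. For $X\ge1$ the condition follows from $S^2\ge0.11$. For $X\le1$ it follows from $1/S\le1+2X$ and $(2-X)(1+2X)^2\le9$.

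By Lemma~\ref{Ebd}, we may therefore replace $E$ in \eqref{S2} by $5X/8$ for $X<1$ and by $E_1$ for $X>1$. In the latter range $\frac12\le u<0.67$, so $E_1>0$. After this replacement $0\le E\le5X/8$ in both cases.

\subsubsection{The term containing $\eps$}
We have $\si_0'\ge0$. For $X\le3/4$, the bound $S\ge1-X$ gives $\mathcal B\ge\si_0/(2-2X)\ge X/18$. For $X\ge3/4$, the bound $S\le1$ gives $\mathcal B\ge\si_0(2X+\frac12)\ge X/18$. Hence $\mathcal B\ge E/12$. It remains to show that $\mathcal A\ge XE$.

\subsubsection{$X<1$}
Put $c=4X^2-\frac{97}{16}X+\frac52>0$. Then $18(\mathcal A-XE)/X$ equals
\[
\Psi=16-\frac{89}4X+\frac{(2-X)c}{S^2}-(3-4X)\Big(\frac{3(2-X)}{2S}+4S\Big).
\]
Its derivative in $S$ is given by
\[
S^3\partial_S\Psi=-2(2-X)c+(3-4X)\,S\Big(\frac32(2-X)-4S^2\Big).
\]
For $X\le3/4$ this is negative, because $S(\frac32(2-X)-4S^2)\le(2-X)/2$ for all $S>0$, and $4c>3-4X$. For $X\ge3/4$ it is negative when $S\le17/32$. So we may replace $S$ by its upper bound from Lemma~\ref{encl}(2).

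For $X\le4/5$, with $S=1-5X/8$ and $y=1-5X/4\in[0,1]$, we get
\[
S^2\Psi=(1-y)\,(0.082-0.404y+1.722y^2+1.6y^3)\ge0 .
\]
For $4/5\le X\le1$, with $S=1/2$, we get
\[
\Psi=12-39.75X+44.25X^2-16X^3 .
\]
This is increasing on $[4/5,1]$ and equals $0.328$ at $X=4/5$.

\subsubsection{$X>1$}
By \eqref{DSfam}, replacing $E$ by $E_1$ amounts to setting
\[
-DS=uS^2-u^3(1-1/X)+X/180
\]
in \eqref{S1}. Put $\xi=1/X$. Since $3u^3\le1$, we have $(2-\xi)^2-3u^3\xi^2(1-\xi)\ge2-\xi$. Therefore
\[
\frac{18(\mathcal A-XE_1)}{X^2}\ge(2+3u-36u^3)\,\xi^2+\frac{2-\xi}{S^2}-18(2u-1)(2-3u\xi)-\frac15 .
\]
As $u\ge1/2$, the right-hand side is concave in $\xi$, and it suffices to check $\xi=0$ and $\xi=1$. At $\xi=0$ it equals $2S^{-2}-36(1-2S)-\frac15$. This is positive, because $S^2(1-2S)\le1/27$. At $\xi=1$ it equals
\[
S^{-2}+15S+36S^3-13.2 .
\]
This convex function of $S$ lies above its tangent line at $S=2/5$, which is $0.942+1.03S>0$.

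\subsection{Proof of \eqref{Wbd}}\label{appW}
On $[0,1]$ we have $W''=(2-X)(1+j)^3/18$. Moreover,
\[
j'=\frac{a_0-X}{\big((1-X)^2+0.327\big)^{3/2}},
\]
and $j''$ has the sign of $2X^2-(3a_0+1)X+2a_0$. So $j$ is convex on $[0,3/4]$, and $j'\le2.38$ on $[0,1]$. The values of $1+j$ at $\frac14,\frac12,\frac34$ are at most $1.266,\ 1.659,\ 2.202$.

On each of the first three quarters of $[0,1]$, bound $1+j$ by the affine function $l$ interpolating these numbers and the value $1$ at $X=0$. In each case $(2-X)l'\ge l$, so $(2-X)l^3$ is convex. On the last quarter take $l=2.202+2.38(X-\frac34)$. There the derivative of $(2-X)l^3/18$ equals $l^2(15.531-4l)/18\le1.93$. Thus $W''$ lies below the piecewise linear function whose nodal values form the first row of the following table. Integrating twice gives the other two rows.
\[
\begin{array}{c|ccccc}
X&0&1/4&1/2&3/4&1\\ \hline
W''\le&0.112&0.2&0.381&0.742&1.23\\
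W'\le&0&0.039&0.112&0.252&0.5\\
W\le&0&0.0045&0.0224&0.066&0.1572
\end{array}
\]
Since $W$ is convex, on the four quarters it lies below the respective lines
\[
0.018X,\quad 0.0716X-0.0134,\quad 0.1744X-0.0648,\quad 0.3648X-0.2076 .
\]
For real $c_0,c_1$ one has
\[
\max_{0\le X\le1}\Big(c_0+c_1X+0.176\sqrt{X(1-X)}\Big)=c_0+\frac{c_1+\sqrt{c_1^2+0.176^2}}2 .
\]
Apply this to each of the four lines minus $0.14X$. The resulting maxima are below $0.0462$, $0.0469$, $0.0422$ and $0.0476$. This proves \eqref{Wbd} on $[0,1]$.

For $X\ge1$ we have $W''\le3.015^3/(18X)\le1.53/X$. Let
\[
h=0.048+0.14X+0.488X(X-1)-W .
\]
Then $h(1)\ge0.03$ and $h'(1)\ge0.128$. Bounding $\log X$ by its tangent line at $X=1.6$, we obtain
\[
h'\ge0.128+0.976(X-1)-1.53\log X\ge-0.018+0.019(X-1).
\]
Hence $h\ge0.03-0.018^2/0.038>0$, which completes the proof of \eqref{Wbd}.

\end{document}
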